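\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Long orbits and the size of resonant tunneling oscillations in the semiclassical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the semiclassical limit of the oscillating current through a wide quantum well in tilted fields when the electrons are injected on a KAM torus. The current is written as a sum over orbits of all lengths. Each term has a vanishing relative error, and at fixed damping the remainder is smaller than $\exp(-\hbar^{-a})$ for every $a<1/3$. For almost every winding number the oscillations have the size $\exp(-\hbar^{-1/5+o(1)})$. They are carried by orbits perpendicular to the emitter wall, with $\hbar^{-1/5+o(1)}$ bounces, which are selected by the continued fraction of the winding number. For noble winding numbers the coefficient in the exponent is obtained explicitly.
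\end{abstract}

\maketitle

Semiclassical formulae express the oscillating part of a quantum observable as a sum over classical orbits \cite{gutz,BT}. They are usually derived one orbit at a time, by letting $\hbar\to0$ with the orbit fixed. When every term is exponentially small, this procedure does not tell which orbits dominate, how large the sum is, or whether it exceeds the errors.

This is the generic situation for the resonant tunneling diode in a tilted magnetic field \cite{exp}. Electrons enter a wide quantum well from a Landau state of width $\sqrt\hbar$, whose center need not lie on a periodic orbit. Bogomolny and Rouben \cite{BR} wrote the current as a sum over periodic orbits perpendicular to the emitter wall. They gave one version with amplitudes $m_{21}^{-1/2}$, where $m_{ij}$ is the monodromy matrix, and a second which keeps the Gaussian shape of the Landau state. Other formulae use general periodic orbits \cite{NSB}, closed orbits \cite{NS}, complex saddle orbits \cite{SO} or minimal orbits \cite{SM}. The comparison in \cite{SM} finds the last two the most accurate. All are quadratic expansions about individual orbits. We know of no error estimate for the summed current, and of no determination of its size.

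Here we solve both problems when the injection point lies on a KAM torus. We start from the Schr\"odinger equation and do not assume a semiclassical Green function. We show that (i) the complete orbit sum is determined by a few constants of the torus and has a remainder far below its leading term, (ii) all orbits of bounded length fall into this remainder, and (iii) the oscillations decay as a stretched exponential with exponent $1/5$, whereas the term of any fixed orbit decays as $e^{-c/\hbar}$.

Several ingredients are known in other settings. We use sums over rational tori \cite{BT}, a transfer operator on a surface of section \cite{T}, and superpositions of Gaussian packets along invariant curves \cite{PU}. Exponentially accurate quasimodes on KAM tori were constructed in \cite{popov}, and returns of wave packets in regular systems were studied in \cite{returns}. The arithmetic competition which gives our exponent is of the kind found for the splitting of separatrices in \cite{DGJS}.

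With the mass equal to 1, the Hamiltonian in the well $0<z<d$ is
\begin{equation}
H=\tfrac12(p_y^2+p_z^2)+\tfrac12B^2(y\cos\theta-z\sin\theta)^2-\varepsilon z .
\end{equation}
As in \cite{BR}, the barriers act through reflection coefficients and inelastic processes through a damping rate $\Gamma_0$. We take the following exact problem with these properties:
\begin{equation}
(H-E-i\hbar\Gamma_0)\psi=0,\qquad
(\hat p_z+\kappa_1)\psi|_{z=0}=f,\qquad
(-\hat p_z+\kappa_2)\psi|_{z=d}=0 .
\label{pde}
\end{equation}
Here ${\rm Im}\,\kappa_i>0$, ${\rm Re}\,\kappa_1=0$ and ${\rm Re}\,\kappa_2>0$. A wave with normal momentum $p=|p_z|$ is reflected with the coefficient $r_i=(p-\kappa_i)/(p+\kappa_i)$. The source is the lowest Landau state,
\begin{equation}
f=(p_0+\kappa_1)\sqrt{\Gamma_1/p_0}\;\psi_0,\qquad
\psi_0=(\beta/\pi\hbar)^{1/4}e^{-\beta(y-\tilde y)^2/2\hbar},\qquad \beta=B\cos\theta ,
\end{equation}
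where $p_0$ is the value of $p$ at the injection point $(y,p_y)=(\tilde y,0)$ and $\Gamma_1$ is the incident flux. We compute the current into the collector,
\begin{equation}
\Gamma={\rm Re}\,\kappa_2\int|\psi(y,d)|^2dy .
\end{equation}
The losses $\Gamma_0$ and ${\rm Re}\,\kappa_2$ are bounded. They may be fixed or tend to zero, provided both stay above $\hbar^{a_0}$ for some $a_0<1/3$. All other parameters are fixed. The constants $c$, $C$ and those in $O(\cdot)$ do not depend on $\hbar$, on the losses, or on the length of an orbit.

Problem (\ref{pde}) is stable. Allow arbitrary right-hand sides, multiply the equation by $\bar\psi$ and integrate by parts. The imaginary part controls $\hbar\Gamma_0\|\psi\|^2$. The real part then controls $\hbar\,{\rm Im}\,\kappa_i$ times the squared norms on the walls. So there is a unique solution (by the Lax--Milgram lemma), and its $L^2$ norms on the walls are at most $C\hbar^{-3}$ times the $L^2$ norms of the right-hand sides. It therefore suffices to construct an accurate approximate solution.

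Our dynamical assumption is the following. The injection point lies on a real-analytic simple closed curve $\mathcal C$ in the section $z=0$. Successive flights between collisions carry $\mathcal C$ to disjoint curves, at least one of them on the collector wall, and then back to itself. All these collisions are transversal. We call this sequence of flights a cycle. On $\mathcal C$ the map $P$ of one cycle is analytically conjugate to a rotation by $\omega=2\pi\nu$, where $|r\nu-k|\ge cr^{-\tau}$ for all integers $k$ and $r\geq1$.

Finitely many steps of Birkhoff's procedure then give analytic canonical coordinates near $\mathcal C$ in which
\begin{equation}
P(\phi,I)=(\phi+\Omega(I),I)+O(x^8),\qquad x=I-I_0,\qquad
\Omega=\omega+\chi x+\tfrac12\chi_1x^2+\dots
\label{nf}
\end{equation}
Here $2\pi I$ is the enclosed area and the injection point is $(0,I_0)$. We assume a nonzero twist, $\chi\ne0$. The reflection $p_y\to-p_y$ conjugates $P$ to its inverse and fixes the injection point, whose orbit is dense in $\mathcal C$. Hence $\mathcal C$ is symmetric and crosses the axis $p_y=0$ at a right angle. We write $I_y$ for $\partial I/\partial y$ at the injection point and put $s^2=I_y^2/2\beta$.

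Let $\sigma>0$ be the average over $\phi$ of the action of one cycle. Let $R(\phi)$ be the product of the reflection coefficients and of $e^{-\Gamma_0T}$ over the cycle, of duration $T$, which starts at $\phi$. Each $r_i$ depends only on the real number $p$, so $\ln R$ is periodic. The Diophantine condition gives a nowhere vanishing analytic function $h_0$ with
\begin{equation}
R(\phi)h_0(\phi)=e^{\langle\ln R\rangle}h_0(\phi+\omega),\qquad h_0(0)=1 .
\label{cob}
\end{equation}
With $\mu$ the Maslov index of the cycle, we define
\begin{equation}
\lambda=e^{\langle\ln R\rangle-i\omega/2-i\pi\mu/2},\qquad \gamma=-\ln|\lambda|\ge c\Gamma_0 .
\end{equation}
Thus $\gamma$ is the mean damping per cycle. Finally, let $Q$ be the classical probability that an electron launched from the injection point is collected. It is the sum of $1-|r_2|^2$ over its hits on the collector, each weighted by the probability of surviving until that hit.

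Fix $a$ with $a_0<a<1/3$ and introduce the scales
\begin{equation}
J=\hbar^{-a},\qquad \delta=\sqrt{\hbar J},\qquad
\eta=J\delta=\delta^3/\hbar=\hbar J^2/\delta=\hbar^{(1-3a)/2}\to0 ,
\label{scales}
\end{equation}
with $J$ rounded to an integer. We shall follow $J$ cycles in a window of actions of width $\delta$. A quantity is called \emph{negligible} if it is $O(e^{-c\gamma J})$. This includes $O(e^{-cJ})$, and the property survives multiplication by any power of $\hbar$.

To avoid caustics we describe functions on the walls in the Bargmann representation \cite{voros}, with
$$w=[\beta(y-\tilde y)-ip_y]/\sqrt{2\beta}$$
and the measure $e^{-|w|^2/\hbar}d^2w/\pi\hbar$. In this representation $\psi_0=1$. We carry the coordinates $(\phi,I)$ along the flights to the other curves. Near each curve $w$ and $v=\bar w$ are analytic in $(\phi,I)$, and we continue them to complex values. They obey $v_Iw_\phi-v_\phi w_I=i$. Define $S(w,I)$ by
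\begin{equation}
dS=v\,dw+i\phi\,dI,\qquad 2\,{\rm Re}\,S=|w|^2\ \hbox{ for real }\phi,I .
\label{S}
\end{equation}
For real points, $S^{\rm cl}={\rm Im}\,S+p_y(y-\tilde y)/2$ satisfies $dS^{\rm cl}=p_ydy+\phi\,dI$. We fix the constants so that $S^{\rm cl}$ vanishes at the injection point and increases by the classical action along each flight. One turn in $\phi$ adds $2\pi iI$ to $S$, so $e^{S/\hbar}$ is single valued for $I=I_n=n\hbar$.

A family $e_n$, with $|I_n-I_0|\le3\delta$, will be called a \emph{wall state with profile} $h(\phi)$ if, up to an error of negligible norm, it vanishes outside a fixed thin annulus around the curve and inside it equals
\begin{equation}
e_n=(\hbar/2\pi)^{1/4}\,b(w,I_n)\,e^{S(w,I_n)/\hbar},\qquad
b=h(\phi)\,(e^{i\phi}/w_\phi)^{1/2}+O(\delta).
\label{wall}
\end{equation}
The profile must be analytic and nowhere zero. The amplitude $b$ must be holomorphic both in $w$ and in the complex disc $|x|\le3\delta$. By a \emph{small band} we mean a matrix $V_{n+l,n}=V_l(I_n)$, $|l|\le J$, with holomorphic $V_l$ and
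\begin{equation}
\sum_le^{\rho|l|}\sup|V_l|=O(\delta)
\label{band}
\end{equation}
for a fixed $\rho>0$. Holomorphy in $I$ is what will let us multiply these power-law errors by exponentially small factors. All shifts of $I$ below add up to $O(\hbar J^2)=O(\eta\delta)$, so every function remains defined for $|x|\le2\delta$. We need four facts about wall states.

(i) \emph{For each flight and each $h$ there are functions $u_n$ which satisfy the equation in the well up to $O(e^{-c/\hbar})$ and whose boundary values are two wall states. On the initial curve the profile is $hp^{-1/2}$. On the final curve it is $hp^{-1/2}e^{-\Gamma_0t_f}$ times a Maslov phase, where $t_f(\phi)$ is the time of flight. Applying $\hat p_z$ multiplies the profiles by $p_z$.}

To see this, attach to the initial point $(\vec q_c,\vec p_c)$ of the trajectory $(\phi,I_n)$ the packet
$$g_\phi=\exp\{[iS^{\rm cl}+i\vec p_c\cdot(\vec q-\vec q_c)-|\vec q-\vec q_c|^2/2]/\hbar\},$$
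and put, up to a power of $\hbar$,
$$u_n=\oint d\phi\,A(\phi)\int_{-t_0}^{t_f+t_0}dt\;e^{i(E+i\hbar\Gamma_0-H)t/\hbar}g_\phi .$$
Here $H$ acts in the whole plane. It is quadratic, so the packets stay exactly Gaussian and follow the trajectories. Applying $H-E-i\hbar\Gamma_0$ leaves only the packets at the two ends of the time interval. For small $t_0>0$ these are centered outside the well, by transversality, and are exponentially small inside it.

The Bargmann transform of a packet restricted to a wall is a Gaussian integral. After multiplication by $e^{-|w|^2/2\hbar}$ it is bounded, up to a power of $\hbar$, by $\exp[-c(z_c^2+|w-w_c|^2)/\hbar]$, where $z_c$ is the distance of the center from the wall. So only points $w$ near the two curves matter. For $w$ on a curve the exponent has a real stationary point in $(\phi,t)$, the real part of its Hessian is negative definite, and its value is $S$. By analyticity the stationary value is $S$ for nearby complex $(w,I)$ too. Integrating over a fixed small real ball translated to the stationary point gives (\ref{wall}), with $b$ holomorphic and an exponentially small error. The leading amplitude is $A$ times nonzero Gaussian determinants, so any initial profile can be obtained. The final profile follows from the usual WKB transport law \cite{maslov}.

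(ii) \emph{If $e_n$ and $e'_n$ have the same curve and profile, then}
\begin{equation}
e'_n=\sum_{|l|\le J}[\delta_{l0}+V_l(I_n)]\,e_{n+l}
\label{reexp}
\end{equation}
\emph{up to a negligible error, where $V$ is a small band.}

Indeed, use $\phi=\phi(w,I_n)$ as the variable in the annulus. By (\ref{S}),
$$e'_n/e_n=1+O(\delta),\qquad e_{n+l}/e_n=e^{il\phi}[1+O(\delta+\hbar J^2)]$$
in a strip $|{\rm Im}\,\phi|<2\rho$. Give periodic functions the norm in (\ref{band}), computed from their Fourier coefficients. The linear map which sends $e^{il\phi}$, $|l|\le J$, to $e_{n+l}/e_n$ is then the identity plus $O(\delta)$. We can therefore match all harmonics $|l|\le J$ of (\ref{reexp}) by a Neumann series. What is left has bounded norm and only harmonics $|l|>J$, so it is $O(e^{-\rho J/2})$ for $|{\rm Im}\,\phi|\le\rho/2$. Outside this strip all the states are exponentially small. Conversely, any combination (\ref{reexp}) is a wall state with the same profile, on a thinner annulus.

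(iii) \emph{If $e_n$ and $e_n'$ have profiles $h$ and $h'$ on the same curve, then $\langle e'_{n+l},e_n\rangle$ is the $l$-th Fourier coefficient of $\bar h'h$, plus a small band and a negligible error.} States on different curves have negligible overlaps.

For the proof put $w=w(\phi+it,I)$ and $\bar w=v(\phi-it,I)$ in the integral, with $I=I_n$ and $|t|\le\rho$. By (\ref{S}) the exponential factor becomes
$$\exp[-t^2q(\phi,t,I)/\hbar-il(\phi-it)+O(\hbar l^2)],\qquad q(\phi,0,I)=2w_\phi v_\phi .$$
The integrand is now holomorphic in $I$ and $\phi$, and $q$ is positive for real arguments. For small $\rho$ we may shift $\phi$ by $-3i\rho\,{\rm sgn}\,l$. Since $\hbar l^2=O(\delta|l|)$, the entries with $|l|>J$ are negligible. For $|l|\le J$ the Gaussian integral over $t$ gives $\oint\bar h'he^{-il\phi}d\phi/2\pi$ with an error $O(\delta(1+|l|)e^{-2\rho|l|})$, as claimed.

(iv) \emph{Let $e_n$ be a wall state on $\mathcal C$ with profile $(p+\kappa_1)p^{-1/2}h_0$. Up to a negligible error,}
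\begin{equation}
f=\sum_n\tilde c_ne_n,\qquad \tilde c=(1+V')c,\qquad
c_n=Ne^{-G(I_n)/\hbar},\qquad |N|^2=\Gamma_1\Big(\frac{\hbar}{2\pi s^2}\Big)^{1/2},
\label{src}
\end{equation}
\emph{where $V'$ is a small band and $c_n$ is set to zero for $|I_n-I_0|>\delta$.}

Here $G(I)$ is the value of $S$ at the complex point with action $I$ and $v=0$. From (\ref{S}) we get $G(I_0)=G'(I_0)=0$, $G''=-iv_I/v_\phi$ and $S_{II}=-iw_I/w_\phi$. Hence ${\rm Re}\,S_{II}=-1/(2|w_\phi|^2)$ on $\mathcal C$. Since $|w_\phi|^2=s^2$ at the injection point, we also have for real $I$
\begin{equation}
g(I)\equiv2\,{\rm Re}\,G(I)=x^2/2s^2+O(x^3).
\label{g}
\end{equation}
We continue $g$ analytically.

To prove (\ref{src}), let $W(w,\alpha)$ be the stationary value over $I$ of $S(w,I)-G(I)-iI\alpha$, for $w$ near $w_\alpha=w(\alpha,I_0)$. The stationary point is nondegenerate because ${\rm Re}(S_{II}-G'')<0$. The function $W$ is $2\pi$-periodic in $\alpha$ and vanishes identically at $\alpha=0$. It generates the image of the line $v=0$ under the real canonical map $\phi\to\phi+\alpha$. The slope $W_{ww}$ of such an image at $w_\alpha$ has modulus less than 1, and so
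$${\rm Re}\,W-|w|^2/2\le-c|w-w_\alpha|^2 .$$
Take an analytic periodic $A(\alpha)$ with $A(0)=(p_0+\kappa_1)\sqrt{\Gamma_1/p_0}$. Cut off $Ae^{W/\hbar}$ smoothly at a fixed distance from $w_\alpha$, and expand it in a Fourier series in $\alpha$. At $\alpha=0$ this gives, with the cutoff understood,
$$f=\sum_n\oint\frac{d\alpha}{2\pi}A(\alpha)\,e^{[W(w,\alpha)+iI_n\alpha]/\hbar}.$$
Now $W_\alpha=-iI_0+O(|w-w_\alpha|)$. For $|I_n-I_0|>\delta$, a shift of $\alpha$ by $ic\delta\,{\rm sgn}(I_n-I_0)$, made where the cutoff equals 1, shows that the term is $O(e^{-c'\delta^2/\hbar})$. Two integrations by parts also bound it by $C\hbar^{-2}n^{-2}$. These terms together are therefore negligible. For the other terms the saddle point in $\alpha$ inverts the Legendre transformation and gives $Ne^{-G/\hbar}$ times a wall state. We choose $A$ so that its profile is that of $e_n$, and apply (ii). At the injection point $W_{\alpha\alpha}=1/(S_{II}-G'')=-s^2$, which yields the stated $|N|$.

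We can now solve (\ref{pde}). Start with the solution (i) for the first flight with $h=h_0$. Let $e_n$ be the part of $(\hat p_z+\kappa_1)u_n|_{z=0}$ on the initial curve. At the end of the flight $u_n$ violates the boundary condition by a wall state. By (ii), this is cancelled by a combination of solutions for the next flight, with $h$ multiplied by the reflection coefficient. Continue through one cycle and call the sum $U_n$.

At the end of the cycle the transported coordinates are $(\phi-\Omega,I)+O(x^8)$. By (\ref{S}) the returning phase is then $S+i\Phi(I)+O(x^8)$, where $\Phi$ is real and
\begin{equation}
\Phi'=-\Omega,\qquad \Phi(I_0)+\omega I_0=\sigma .
\label{Phi}
\end{equation}
The error $x^8/\hbar=O(\delta)$ goes into the amplitude. By (\ref{cob}), the profile after the last reflection is $\lambda$ times the initial one. Using (ii) once more, we find that up to negligible errors $U_n$ solves (\ref{pde}) with $f$ replaced by $e_n-\sum_mM_{mn}e_m$, where
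\begin{equation}
M_{n+l,n}=\lambda\,e^{i\Phi(I_n)/\hbar}\,[\delta_{l0}+V_l(I_n)]
\label{M}
\end{equation}
and $V$ is a small band. The annuli have been thinned only a fixed number of times. From now on only the matrix is iterated.

Since $J\delta\to0$, we have $\|M^j\|\le2e^{-\gamma j}$ for $j\le J$. In the function $\sum_{j<J}\sum_n(M^j\tilde c)_nU_n$ the boundary terms telescope, leaving $f$ and a negligible term with $M^J\tilde c$. By the stability estimate this function differs negligibly from $\psi$ on the walls. Up to a negligible error, therefore,
\begin{equation}
\Gamma=\sum_{j,j'=0}^{J-1}\tilde c^\dagger M^{\dagger j'}KM^j\tilde c,\qquad
K_{mn}={\rm Re}\,\kappa_2\,\langle U_m,U_n\rangle_{z=d}.
\label{double}
\end{equation}
By (iii), $K$ is the matrix of Fourier coefficients of a function $\mathcal K(\phi)$, plus ${\rm Re}\,\kappa_2$ times a small band. The identity ${\rm Re}\,\kappa_2|1+r_2|^2/p=1-|r_2|^2$ shows that $\mathcal K$ is $|h_0|^2$ times the probability of collection during one cycle. In particular $\mathcal K\ge c\,{\rm Re}\,\kappa_2$, and by (\ref{cob})
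\begin{equation}
\sum_{j\ge0}|\lambda|^{2j}\mathcal K(j\omega)=Q .
\label{Q}
\end{equation}

Write a term of (\ref{double}) with $r=j-j'\ge0$ as a sum over paths of matrix indices starting at $n$. The restriction of the last index to the window can be dropped, since it affects only $|I_n-I_0|>\delta/2$, where $c_n$ is negligible. Extract from each path the factor
$$|N|^2\lambda^j\bar\lambda^{j'}e^{[ir\Phi(I_n)-g(I_n)]/\hbar}.$$
What remains is a holomorphic function of $I=I_n$. A step made from the index $n+l$ leaves the factor $\exp[\mp il\omega+O(\delta|l|)]$, with the upper sign for $M$ and the lower for $M^\dagger$. The last index leaves $\exp O(\delta|l|)$. If the jumps of the path have total length $\ell$, these error factors multiply to $\exp O(\eta\ell)$, which the weight in (\ref{band}) absorbs.

The paths that contain at least one small band thus contribute $O((1+C\delta)^{2J+3}-1)=O(\eta)$, in units of ${\rm Re}\,\kappa_2$. The other paths have a single jump, at $K$, and add up to $\mathcal K(j'\omega)(1+O(\eta))$. We sum over $j'$ with the help of (\ref{Q}), whose tail gives a negligible contribution, and obtain $\Gamma=\Gamma^{(0)}+2\,{\rm Re}\sum_{r=1}^{J-1}\Gamma^{(r)}$ with
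\begin{equation}
\Gamma^{(r)}=|N|^2Q\lambda^r\sum_{|I_n-I_0|\le\delta}[1+\epsilon_r(I_n)]\,e^{\Theta_r(I_n)/\hbar},\qquad
\Theta_r=i(r\Phi+2\pi kI)-g .
\label{single}
\end{equation}
Here $\epsilon_r$ is holomorphic and $O(\eta)$ for $|x|\le2\delta$. We have inserted $e^{2\pi ikI_n/\hbar}=1$, with $k$ the integer nearest to $r\nu$.

The sum over $n$ can be replaced by $\int dI/\hbar$. Indeed, $|r\Omega-2\pi k|\le\pi+O(\eta)$, so
$${\rm Re}\,\Theta_r(I)\le-g({\rm Re}\,I)+(\pi+o(1))|{\rm Im}\,I| .$$
By the residue theorem, the difference between the sum and the integral is an integral around the square $|{\rm Re}\,x|,|{\rm Im}\,x|\le\delta$, with the kernels $(e^{\mp2\pi iI/\hbar}-1)^{-1}$ on its upper and lower halves. Let the vertical sides pass midway between two of the $I_n$. The kernels are then $O(e^{-2\pi|{\rm Im}\,I|/\hbar})$, and the difference is negligible.

For $r=0$ we call the real part of the integral $\Gamma_{(Weyl)}$. It equals $\Gamma_1Q(1+O(\eta))$. It contains no oscillations, in the following sense. With $J$ and $\delta$ frozen, $\hbar$ enters the integral holomorphically, and the estimates of its integrand persist when $\hbar$ is multiplied by a complex number close to 1. So $\Gamma_{(Weyl)}$ is analytic and bounded in a disc of radius $c/\hbar$ in the variable $1/\hbar$. Its Fourier transform in this variable, with a Gaussian window of width $\sqrt J$, is negligible at all frequencies above $\sigma/2$.

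For $r\ge1$ put $\Delta_r=2\pi k/r-\omega$. Suppose first that $|\Delta_r|>|\chi|\delta/2$. Then $r\Omega-2\pi k$ has a fixed sign and modulus at least $cr\delta$ on $|x|\le\delta/4$. Shifting this segment in the appropriate imaginary direction by a small multiple of $\delta$ makes ${\rm Re}\,\Theta_r\le-c\delta^2$. On the rest of the interval this bound follows from (\ref{g}). The term is negligible.

Suppose now that $|\Delta_r|\le|\chi|\delta/2$, which forces $r$ to be large. There is a real $I_*=I_0+x_*$ with $r\Omega(I_*)=2\pi k$. With $\zeta=I-I_*$ and $\xi=r\Omega'(I_*)s^2$,
$$\Theta_r=i[r\Phi(I_*)+2\pi kI_*]-\frac{(x_*+\zeta)^2+i\xi\zeta^2}{2s^2}+O(\delta^3+r|\zeta|^3).$$
The quadratic part is stationary at $\zeta_c=-x_*/(1+i\xi)=O(\delta/r)$. Move the contour to the line through $\zeta_c$ at the angle $-(\pi/8)\,{\rm sgn}\,\chi$, joined vertically to the end points. On the vertical pieces ${\rm Re}\,\Theta_r$ decreases away from the real axis, so they are negligible. On the line, the real part of the quadratic term decreases at least as $-cr|\zeta-\zeta_c|^2$, while the remainder is $O(\hbar\eta+\delta r|\zeta-\zeta_c|^2)$. The Gaussian integral is therefore correct up to a factor $1+O(\eta)$. To the same accuracy we may expand $x_*$ in $\Delta_r$, using $d(\Phi+\Omega I)/d\Omega=I$ for the phase.

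We have proved that, for every $a$ with $a_0<a<1/3$,
\begin{equation}
\boxed{\;\Gamma=\Gamma_{(Weyl)}+2\Gamma_1Q\,{\rm Re}\sum_{r=1}^\infty A_r\big[1+O(\hbar^{(1-3a)/2})\big]+O\big(e^{-c\gamma\hbar^{-a}}\big)\;}
\label{main}
\end{equation}
where
\begin{equation}
A_r=\frac{\lambda^r}{\sqrt{1+i\xi_r}}\exp\Big[\frac{iS_r}{\hbar}-\frac{i\xi_r}{1+i\xi_r}\,\frac{\beta Y_r^2}{\hbar}\Big],
\label{A}
\end{equation}
\begin{equation}
\xi_r=\frac{r\chi I_y^2}{2\beta},\qquad Y_r=\frac{\Delta_r}{\chi I_y},\qquad
S_r=r\Big[\sigma+I_0\Delta_r+\frac{\Delta_r^2}{2\chi}-\frac{\chi_1\Delta_r^3}{6\chi^3}\Big].
\label{data}
\end{equation}
The sum could be extended to all $r$ because the $A_r$ with $r\ge J$ or $|\Delta_r|>|\chi|\delta/2$ are together negligible. We call the other terms \emph{retained}. Equation (\ref{main}) is our first result. Its errors are uniform in $r$, and it requires no search for orbits.

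The same formula with $Q=1$ holds for the total current ${\rm Re}\langle f,\psi\rangle_{z=0}$ leaving the emitter, which is the quantity of the Bardeen approach used in \cite{NSB,NS,SO,SM}. This current is linear in $\psi$, so only $j'=0$ occurs in the argument above. For $r\ge1$ the incident and reflected waves together replace $\mathcal K(0)$ by $(p_0-\kappa_1)(1+1/r_1)/p_0=2$. For $r=0$ the real part of the corresponding factor is 1.

Each retained term belongs to one perpendicular orbit. By (\ref{nf}), for $r<J$ the map $P^r$ and its first derivatives differ from those of $(\phi+r\Omega,I)$ by $O(\delta^5)$. The twist then gives exactly one trajectory in the window which leaves the wall perpendicularly near $\tilde y$ and returns there perpendicularly after $r$ cycles. Its time reverse has the same property, so it is periodic. It starts at $\tilde y+Y_r+O(\delta^2)$, its action is $S_r+O(\hbar\eta)$, and
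$$m_{21}=-2\beta\xi_r(1+O(\delta)),\qquad m_{11}+m_{22}=2+O(\delta),\qquad m_{12}=O(r\delta^2).$$
Hence $D=m_{21}+i\beta(m_{11}+m_{22})-\beta^2m_{12}$ equals $2i\beta(1+i\xi_r)(1+O(\delta))$. Up to $O(\eta)$, the exponent in (\ref{A}) is $[i(S_r+2\beta^2Y_r^2/D)-\beta Y_r^2]/\hbar$. An individual term thus agrees with the second formula of \cite{BR}, when positions are measured from $\tilde y$ and the collector factor is read as the collection probability. The new content of (\ref{main}) is that this form stays valid for orbits whose length diverges, and that everything else is below the stated remainder.

This allows us to find the size of the oscillations. Let $\mathcal A$ be the root mean square of $(\Gamma-\Gamma_{(Weyl)})/\Gamma_{(Weyl)}$ over one period $2\pi/\sigma$ of the variable $1/\hbar$. Put
\begin{equation}
F_r=\gamma r+\frac{\Lambda}{\hbar}\Big(\frac kr-\nu\Big)^2,\qquad
F=\min_rF_r,\qquad \Lambda=\frac{4\pi^2\beta}{\chi^2I_y^2}.
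\label{F}
\end{equation}
The first term of $F_r$ is the damping and the second is $\beta Y_r^2/\hbar$. Our second result has two parts. If $\nu$ is badly approximable ($\tau=1$), then uniformly for $\gamma\ge\hbar^{1/4}$
\begin{equation}
\boxed{\;\mathcal A\asymp(\gamma\hbar)^{1/10}e^{-F},\qquad F\asymp(\gamma^4/\hbar)^{1/5}\;}
\label{law}
\end{equation}
and the minimum is attained at $r\asymp(\gamma\hbar)^{-1/5}$. Here $\asymp$ means that the ratio lies between two positive constants. If the Diophantine condition holds for every $\tau>1$, as it does for almost every $\nu$ \cite{khin}, then at fixed losses
\begin{equation}
-\ln\mathcal A=F+O(|\ln\hbar|)=\hbar^{-1/5+o(1)},
\label{ae}
\end{equation}
and the minimum is attained at $r=\hbar^{-1/5+o(1)}$.

To prove (\ref{law}) take $a>1/4$, and put $r_0=(\gamma\hbar)^{-1/5}$ and $F_0=\gamma r_0\ge1$. In the variables $t=r/r_0$ and $u=r_0(k-r\nu)$,
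$$F_r=F_0Z,\qquad Z=t+\Lambda u^2/t^2 .$$
The pairs $(t,u)$ belong to a lattice whose points with $t\neq0$ satisfy $|tu|\ge c$. Its points are therefore separated by a distance independent of $\hbar$ and $\gamma$, and $Z\ge t+ct^{-4}$. Dirichlet's theorem gives a point with $0<t\le1$ and $|u|\le1$, hence with $t\ge c$. It follows that $Z_{\min}\asymp1$ and that $t\asymp1$ at the minimum. This term is retained, since $r_0\ll J$ and $r_0^{-2}\ll\delta$.

For a retained term $c/r^2\le|\Delta_r|\le C\delta$. Hence $\beta Y_r^2/\hbar(1+\xi_r^2)=O(\eta)$ and $|A_r|\asymp r^{-1/2}e^{-F_r}$. Since $F_0\ge1$ and $t^{-1/2}\le CZ^{1/8}$,
$$|A_r|\le Cr_0^{-1/2}e^{-F}\,Z^{1/8}e^{-(Z-Z_{\min})}.$$
For $Z_1\ge1$ there are $O(Z_1^{5/2})$ lattice points with $t>0$ and $Z\le Z_1$. So both the sum of the retained $|A_r|$ and its largest term are $\asymp r_0^{-1/2}e^{-F}$. The remainder in (\ref{main}) is much smaller, because $\gamma(cJ-Cr_0)$ grows as a power of $1/\hbar$.

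It remains to exclude cancellations. When $1/\hbar$ increases by $\vartheta\le2\pi/\sigma$, a retained $A_r$ is multiplied by $e^{ir\sigma\vartheta}(1+O(\eta))$. Different $r$ are thus orthogonal over the period, up to errors bounded by $\eta\sum|A_r|$. This gives
\begin{equation}
\mathcal A=\Big(2\sum_r|A_r|^2\Big)^{1/2}(1+O(\eta)),
\end{equation}
which proves (\ref{law}). For (\ref{ae}) we have instead $|tu|\ge\hbar^{o(1)}$ for $r\le J$. The constants in the bounds on $Z_{\min}$, $t$, the number of lattice points and the relative errors depend polynomially on this lower bound. They change by factors $\hbar^{o(1)}$, while $\eta$ is a positive power of $\hbar$, so the same proof applies. At fixed losses it works for any $a$ between $1/5$ and $1/3$. The orbit sum then gives the whole oscillating current with a relative error at most $\hbar^{1/5-o(1)}$ in the root mean square.

The dominant orbit is fixed by arithmetic. By (\ref{F}), the minimizing fraction $k/r$ is closer to $\nu$ than any fraction with a smaller denominator. It is therefore a convergent or an intermediate fraction of $\nu$ \cite{khin}. Let $\nu$ be noble, that is, let its continued fraction end in ones. For large denominators only the convergents $k_n/q_n$ remain. They satisfy $q_n\sim{\rm const}\cdot\varphi^n$ and $|\nu-k_n/q_n|\sim1/(\sqrt5\,q_n^2)$, with $\varphi=(1+\sqrt5)/2$. At fixed losses we obtain
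\begin{equation}
-\ln\mathcal A=\Big(\frac{\Lambda\gamma^4}{5\hbar}\Big)^{1/5}\Big[\min_n\,(t_n+t_n^{-4})+o(1)\Big],\qquad
t_n=q_n\Big(\frac{5\gamma\hbar}{\Lambda}\Big)^{1/5}.
\label{noble}
\end{equation}
The bracket has no limit. It is asymptotically periodic in $\ln\hbar$, with period $5\ln\varphi$, and varies between $5\cdot4^{-4/5}\approx1.65$ and about $1.84$. Each time $1/\hbar$ grows by the factor $\varphi^5$, the dominant frequency of the current jumps by the factor $\varphi$.

For badly approximable $\nu$ we can also decide the status of the $m_{21}^{-1/2}$ formula of \cite{BR}. It amounts to replacing $1+i\xi_r$ by $i\xi_r$ in (\ref{A}). For the dominant orbit this keeps the modulus asymptotically correct, but it changes the phase by $\beta Y_r^2/\hbar|\xi_r|\asymp F_0/r_0=\gamma$. At fixed damping the phase error therefore does not vanish. In the range $\hbar^{1/4}\le\gamma\ll1$ the phase errors are $O(\gamma Z^{5/4})$, and by the bound on $|A_r|$ above that formula is asymptotically exact. At the lower end of this range (\ref{law}) shows that the oscillations cease to be exponentially small, and $\mathcal A\asymp\hbar^{1/8}$.

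Finally, the dynamical assumption is typical at small tilt. At $\theta=0$ the motion separates, with $I=(p_y^2+B^2y^2)/2B$ and
$$\Omega(I)=B\,T(E-BI),\qquad T(e)=\frac2\varepsilon\big[\sqrt{2e+2\varepsilon d}-\sqrt{2e}\big].$$
For $E>BI$ all collisions are transversal, and $T'<0$ gives a positive twist. Suppose that $\Omega(0)/2\pi$ is not a fraction with denominator at most 4. For small $\theta$ the central fixed point then persists as an elliptic point with nonzero twist. It lies on the axis $p_y=0$, within $O(\theta)$ of $\tilde y=\langle z\rangle\tan\theta$, where $\langle z\rangle$ is the mean position of the emitter state. By the KAM theorem \cite{poschel}, the analytic Diophantine curves around such a point form a Whitney-smooth family whose relative measure tends to 1 as the point is approached, locally uniformly in the parameters. Hence the assumption holds for a fraction of the values of $\langle z\rangle$ in any fixed interval which tends to 1 as $\theta\to0$. Because of the twist, (\ref{ae}) applies to almost all of these values. The proof itself does not use small $\theta$, and it also covers tori in the stable islands found at large tilt.

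To summarize, for injection on a KAM torus the tunneling current is given by Eq.~(\ref{main}), with control of the errors for orbits of all lengths. The oscillations obey the laws (\ref{law}), (\ref{ae}) and (\ref{noble}), and they come from perpendicular orbits whose length diverges as $\hbar\to0$. These results are asymptotic, and we have not estimated the values of $\hbar$ at which they set in. They do not cover injection into the chaotic component, for which the corresponding problem remains open.

\end{document}
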